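\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bh}{\mathbb{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}

\title{The remainder term in the Bukh--Cox bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How small can the inner products among $n=d+k$ unit vectors in dimension $d$ be? Bukh and Cox proved a lower bound that can be attained only when $n$ is a multiple of $N$, where $N=\binom{k+1}{2}$ over $\R$ and $N=k^2$ over $\C$. We improve their bound for every other $n>N$, by an explicit term that depends on the residue of $n$ modulo $N$. Over $\C$, provided that $\C^k$ contains $k^2$ equiangular lines, the new term is best possible up to an absolute constant factor, simultaneously for all $k$ and all $n\geq k^2$. We also find the optimal constant when $k\to\infty$ and $n/k^3\to\infty$. The main tool is a Tur\'an-type inequality for the first moment of an isotropic set of $n$ vectors.
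\end{abstract}

\section{Introduction}

How nearly orthogonal can $d+k$ lines in a $d$-dimensional space be? For $\bh\in\{\R,\C\}$, let
\[
\theta_\bh(d,k):=\min_X\max_{x\neq y\in X}|\langle x,y\rangle|,
\]
where $X$ ranges over collections of $d+k$ unit vectors in $\bh^d$. Lower bounds are naturally proved for a relaxed parameter. Write $\off(A):=\max_{i\ne j}|A_{ij}|$, and let $\off_\bh(d,k)$ be the least value of $\off(A)$ among square matrices over $\bh$ of order $d+k$ with unit diagonal and rank at most $d$. Gram matrices show that $\off_\bh(d,k)\leq\theta_\bh(d,k)$.

Both parameters equal $1/d$ when $k=1$, so we assume throughout that $k\geq2$. Put $n:=d+k$ and
\[
(N,\beta):=\begin{cases}\bigl(\binom{k+1}{2},\,1/\sqrt{k+2}\bigr)&\text{if }\bh=\R,\\[2pt]
\bigl(k^2,\,1/\sqrt{k+1}\bigr)&\text{if }\bh=\C,\end{cases}
\qquad\qquad \alpha:=\beta+\frac{1-\beta}{N}.
\]
Here $N$ is Gerzon's bound on the number of equiangular lines in $\bh^k$, and $\beta$ is the cosine of the angle in a system of that size. Bukh and Cox~\cite{BC} proved that
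\begin{equation}\label{eq:BC}
\frac1{\off_\bh(d,k)}\leq\alpha n-1 .
\end{equation}
This is stronger than the Welch bound~\cite{Welch} exactly when $n>N$. They also showed that equality holds, for $\off_\bh$ and for $\theta_\bh$, if and only if $\bh^k$ contains $N$ equiangular lines and $N$ divides $n$.

This paper concerns the remaining residue classes. From now on, $n\geq N$ and
\[
n=qN+r,\qquad 0\leq r<N .
\]
Our first result strengthens \eqref{eq:BC} whenever $r\neq0$, with no further hypothesis.

\begin{theorem}\label{thm:lower}
For $\bh\in\{\R,\C\}$, $k\geq2$ and $n=d+k\geq N$,
\[
\frac1{\off_\bh(d,k)}\leq\alpha n-1-\gamma\,\frac{r(N-r)}{Nn},
\qquad\text{where }\gamma:=\frac{(1-\beta)^3}{2\beta(1+\beta)} .
\]
\end{theorem}

Note that $\gamma=(\frac12+o(1))\sqrt k$ as $k\to\infty$. Over $\C$, the new term therefore has the order of
\[
\Delta:=\frac{r(k^2-r)}{k^{3/2}\,n}.
\]
We show that this order is correct in the entire range in which \eqref{eq:BC} beats the Welch bound. As usual, a system of $k^2$ equiangular lines in $\C^k$ is called a \emph{SIC}.

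\begin{theorem}\label{thm:order}
There are absolute constants $c_1,c_2>0$ such that, if $k\geq 2$, $\C^k$ contains a SIC and $n=d+k\geq k^2$, then
\[
\alpha n-1-c_2\Delta\leq\frac1{\theta_\C(d,k)}\leq\frac1{\off_\C(d,k)}\leq\alpha n-1-c_1\Delta .
\]
\end{theorem}

For somewhat larger $n$ we determine the constant.

\begin{theorem}\label{thm:sharp}
Suppose that $k\to\infty$ and $n/k^3\to\infty$. Then, uniformly in $r$,
\[
\frac1{\off_\C(d,k)}\leq\alpha n-1-\bigl(1-o(1)\bigr)\Delta .
\]
If $\C^k$ contains a SIC, then both $1/\off_\C(d,k)$ and $1/\theta_\C(d,k)$ equal $\alpha n-1-(1+o(1))\Delta$.
\end{theorem}

Zauner's conjecture asserts that SICs exist for every $k$. It has been verified in many dimensions, and a proof was recently announced (see \cite[Section~7.2]{FI} for references). We keep existence as a hypothesis, and need no information about the SIC beyond its definition.

Bukh and Cox deduce \eqref{eq:BC} from the inequality $\E_{x,y\sim\mu}|\langle x,y\rangle|\leq\alpha$, valid whenever the probability mass $\mu$ on $\bh^k$ is \emph{isotropic}, that is, $\E_{x\sim\mu}xx^*=I/k$. The extremal masses divide their weight evenly among $N$ lines. This cannot be done with $n$ equal atoms unless $r=0$, and we show that the resulting loss has the same form as the remainder in Tur\'an's theorem.

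\begin{lemma}\label{lem:iso}
If $n\geq N$ and the uniform distribution on $x_1,\dots,x_n\in\bh^k$ is isotropic, then
\[
\sum_{i,j}|\langle x_i,x_j\rangle|\leq\alpha n^2-\gamma\,\frac{r(N-r)}N .
\]
\end{lemma}

Equivalently, the lemma bounds the quasimaximal relative projection constants studied in~\cite{FS}.

The Bukh--Cox bound was reproved by linear programming in~\cite{MMP}. The underlying inequality was extended to other moments by Glazyrin~\cite{Gl}, and to projection constants by Der\c{e}gowska and Lewandowska~\cite{DL}. The closest earlier improvement that we know of is due to Sivashankar, Tang and Wakhare~\cite{STW}. For $\bh=\R$ and even $k\geq4$ with $k+2$ not a square, their result lowers $\alpha$ by $\frac12(2k)^{-4k-8}$. It rests on the nonexistence of $N$ equiangular lines, and does not involve the residue $r$.

We take from~\cite{BC} the reduction to isotropic masses, the use of a kernel of rank at most $N$, and the passage from a matrix with a multiple top eigenvalue to a packing. Our lower bound treats that kernel one row at a time, through an inequality of Fan and Hoffman~\cite{FH}. Row-by-row relaxations were used by Glazyrin and Park~\cite{GP} in the related problem of minimizing $p$-frame energies.

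Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, Theorem~\ref{thm:order} in Section~\ref{sec:upper}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\paragraph{Notation.} We write
\[
\tau:=\frac nN,\qquad f:=\frac rN=\tau-q,\qquad s^2:=\frac{r(N-r)}N=Nf(1-f),\qquad a:=\frac1\beta .
\]
Over $\C$ we have $\Delta=\sqrt k\,s^2/n$ and $0\leq s\leq k/2$, with $s^2\geq3/4$ if $r\neq0$. For matrices, $\|\cdot\|$ is the Frobenius norm, $\|\cdot\|_\op$ is the operator norm, and $\circ$ is the entrywise product. All implied constants are absolute.

\section{Lower bounds}\label{sec:lower}

\paragraph{Reduction to isotropic vectors.}
We first recall the reduction of~\cite{BC} in the form that we need. Let $A$ attain $\off_\bh(d,k)$, and set $\Lambda:=1+1/\off(A)$. The matrix $C:=I+(I-A)/\off(A)$ has entries of modulus at most $1$, and acts on $\ker A$ as multiplication by $\Lambda$. As $\dim\ker A\geq k$, there is a $k\times n$ matrix $X=[x_1|\cdots|x_n]$ with $AX^*=0$ and $XX^*=\frac nkI$. Its columns are isotropic. For every traceless $k\times k$ matrix $Y$,
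\begin{equation}\label{eq:dual}
\Lambda n=\tr\bigl(CX^*(I+Y)X\bigr)\leq\sum_{i,j}|x_i^*(I+Y)x_j| .
\end{equation}
Taking $Y=0$ shows that Theorem~\ref{thm:lower} follows from Lemma~\ref{lem:iso}. A nonzero $Y$ will be used in Section~\ref{sec:sharp}.

Now let $x_1,\dots,x_n$ be any isotropic vectors. Write $x_i=t_iu_i$ with $t_i\geq0$ and $\|u_i\|=1$, and put
\[
P_i:=u_iu_i^*,\qquad g_{ij}:=|u_i^*u_j|,\qquad D:=\frac12\sum_{i,j}(t_i-t_j)^2(g_{ij}^2+\beta^2).
\]
Isotropy gives $\sum_jt_j^2=n$, and $\sum_jt_j^2g_{ij}^2=n/k$ for each $i$. Since $1/k=\beta^2+(1-\beta^2)/N$ over both fields,
\begin{equation}\label{eq:main}
\sum_{i,j}t_it_j(g_{ij}^2+\beta^2)+D=n^2\Bigl(\frac1k+\beta^2\Bigr)=2\beta\alpha n^2+(1-\beta)^2n\tau .
\end{equation}

\paragraph{A kernel of small rank.} Define
\[
F_{ij}:=\frac{g_{ij}^2-\beta^2}{1-\beta^2},\qquad \sigma_i:=\sum_jF_{ij}^2 .
\]
As $\beta^2<1/k$, there is a real $c_0$ with $2c_0-kc_0^2=\beta^2$. Then $F$ is the Gram matrix of the unit vectors
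\[
v_i:=(P_i-c_0I)/\sqrt{1-\beta^2}
\]
in the $N$-dimensional real space of Hermitian matrices over $\bh$. In particular, $|F_{ij}|\leq1$. If $\Pi$ is the orthogonal projection onto the column space of $F$, then $1=F_{ii}^2=\langle\Pi e_i,Fe_i\rangle^2\leq\Pi_{ii}\sigma_i$. This gives the Fan--Hoffman inequality
\begin{equation}\label{eq:FH}
\sum_i\frac1{\sigma_i}\leq\tr\Pi\leq N .
\end{equation}

When equality holds in \eqref{eq:BC}, every $F_{ij}$ is $0$ or $1$, and so every $\sigma_i$ is an integer. To charge a row for a fractional value of $\sigma_i$, we use the following observation. If $\omega$ is concave on $[0,1]$ with $\omega(0)=\omega(1)=0$, and $\{\cdot\}$ denotes the fractional part, then
\begin{equation}\label{eq:frac}
\sum_j\omega(F_{ij}^2)\geq\omega(\{\sigma_i\}).
\end{equation}
Indeed, a concave function on the polytope $\{y\in[0,1]^n:\sum_j y_j=\sigma_i\}$ is minimized at a vertex, and a vertex has at most one fractional coordinate. We choose
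\[
b:=\frac{1+\beta}{1-\beta},\qquad \omega(y):=\frac{y(1-y)}{b+y},\qquad \psi_{ij}:=(1-\beta)^2\bigl(F_{ij}^2+\omega(F_{ij}^2)\bigr).
\]
This $\omega$ is concave, since $y+\omega(y)=(b+1)y/(b+y)$. We drop the subscripts when discussing a single pair $i,j$.

\begin{prop}\label{prop:psi}
For every pair, $\psi\leq(g-\beta)^2$ and $\psi\leq g^2+\beta^2/3$.
\end{prop}
\begin{proof}
Let $z:=(g+\beta)/(1+\beta)$. Using convexity of the square for the inequality, we have
\begin{equation}\label{eq:z}
(1-\beta)F=z(g-\beta),\qquad z^2\leq\frac{g^2+\beta}{1+\beta}=\beta+(1-\beta)F .
\end{equation}
Therefore
\[
\psi=\frac{(1-\beta)^2F^2}{\beta+(1-\beta)(1+F^2)/2}\leq\frac{(1-\beta)^2F^2}{z^2}=(g-\beta)^2 .
\]
This also gives the second claim when $g\geq\beta$. If $g<\beta$, then $|F|\leq\beta^2/(1-\beta^2)$, and the same expression for $\psi$ shows that $\psi\leq2\beta^4/(1+\beta)^3\leq\beta^2/3$.
\end{proof}

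\paragraph{The Tur\'an-type inequality.} The residue $r$ enters through the next lemma.

\begin{lemma}\label{lem:turan}
$\displaystyle\sum_{i,j}t_it_j\psi_{ij}+D\geq(1-\beta)^2\Bigl(n\tau+\frac{s^2}b\Bigr)$.
\end{lemma}
\begin{proof}
Put
\[
\rho_i:=\sum_j\frac{\psi_{ij}}{(1-\beta)^2},\qquad
\nu:=\frac12\sum_{i,j}(t_i-t_j)^2=n^2-\Bigl(\sum_it_i\Bigr)^2,\qquad h:=\frac{2\beta^2}{3(1-\beta)^2}.
\]
Writing $2t_it_j=t_i^2+t_j^2-(t_i-t_j)^2$ and using $g^2+\beta^2-\psi\geq2\beta^2/3$, we get
\begin{equation}\label{eq:rows}
\sum_{i,j}t_it_j\psi_{ij}+D\geq(1-\beta)^2\Bigl(\sum_it_i^2\rho_i+h\nu\Bigr).
\end{equation}

Let $c:=(b-1)\tau$ and $\kappa:=q(q+1)/c$, and for $y>0$ define
\[
\ell(y):=y+\frac{(y-q)(q+1-y)}{y+c}.
\]
We claim that $\rho_i\geq\ell(\sigma_i)$. If $\sigma_i\notin(q,q+1)$, then $\rho_i\geq\sigma_i\geq\ell(\sigma_i)$. Otherwise, \eqref{eq:frac} gives $\rho_i\geq\sigma_i+\omega(\sigma_i-q)$, which is at least $\ell(\sigma_i)$ because $q+c\geq b$.

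A direct calculation gives
\[
\frac1{\ell(y)+\kappa}=\frac{1+c/y}{c+2q+1+\kappa},
\]
which is a positive, increasing, affine function of $1/y$. By \eqref{eq:FH}, the average of the numbers $1/\sigma_i$ is at most $1/\tau$. Hence $\sum_i1/(\rho_i+\kappa)\leq n/(\ell(\tau)+\kappa)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
\sum_it_i^2\rho_i\geq\frac{\ell(\tau)+\kappa}n\Bigl(\sum_it_i\Bigr)^2-\kappa n=n\ell(\tau)-\frac{\ell(\tau)+\kappa}n\,\nu .
\end{equation}
Here $\ell(\tau)=\tau+f(1-f)/(b\tau)$, so $n\ell(\tau)=n\tau+s^2/b$.

In view of \eqref{eq:rows} and \eqref{eq:CS}, it remains to check that $\ell(\tau)+\kappa\leq hn$. We have
\[
\ell(\tau)+\kappa\leq\tau+\frac{f+q(q+1)}c\leq\tau+\frac{2\tau^2}c=a\tau ,
\]
so it suffices that $hN\geq a$, that is, $2N\geq3a(a-1)^2$. Over $\C$ we have $N=(a^2-1)^2$, and this reads $2(a+1)^2\geq3a$. Over $\R$ we have $2N=(a^2-2)(a^2-1)$, and it reads $(a-2)(a^2+1)\geq0$, which holds since $k\geq2$.
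\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
By \eqref{eq:main}, Proposition~\ref{prop:psi} and Lemma~\ref{lem:turan},
\[
2\beta\Bigl(\alpha n^2-\sum_{i,j}t_it_jg_{ij}\Bigr)=\sum_{i,j}t_it_j(g_{ij}-\beta)^2+D-(1-\beta)^2n\tau\geq\frac{(1-\beta)^2s^2}b=2\beta\gamma s^2 .\qedhere
\]
\end{proof}

This proves Theorem~\ref{thm:lower}, and with it the last inequality of Theorem~\ref{thm:order}.

\section{Upper bounds}\label{sec:upper}

In this section $\bh=\C$, and $u_1,\dots,u_N$ are unit vectors spanning the lines of a SIC. We prove the following.

\begin{theorem}\label{thm:const}
If $\C^k$ contains a SIC and $n\geq k^2$, then $1/\theta_\C(d,k)\geq\alpha n-1-O(\Delta)$. If moreover $k\to\infty$ and $\tau\to\infty$, then $1/\theta_\C(d,k)\geq\alpha n-1-(1+o(1))\Delta$.
\end{theorem}

We start from the construction of~\cite{BC}, but allow unequal multiplicities.

\begin{lemma}\label{lem:blowup}
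Let $C$ be an $N\times N$ Hermitian matrix with unit diagonal and entries of modulus $1$. Let $W=\diag(m_1,\dots,m_N)$, where the $m_i$ are positive integers with sum $n$. If the largest eigenvalue $\Lambda$ of $W^{1/2}CW^{1/2}$ has multiplicity $k$, then $1/\theta_\C(d,k)\geq\Lambda-1$.
\end{lemma}
\begin{proof}
Replace each entry $C_{ij}$ by a constant $m_i\times m_j$ block. The resulting matrix $\widehat C$ has the same nonzero eigenvalues as $W^{1/2}CW^{1/2}$. It has unit diagonal and is not the identity, so $\Lambda>1$. Then $(\Lambda I-\widehat C)/(\Lambda-1)$ is positive semidefinite of rank $d$, has unit diagonal, and its other entries have modulus $1/(\Lambda-1)$.
\end{proof}

Put $U:=[u_1|\cdots|u_N]$, $P_i:=u_iu_i^*$, $G:=U^*U$ and $S:=aG-(a-1)I$. The entries of $S$ have modulus $1$, and when $r=0$ the choice $C=S$, $W=qI$ attains \eqref{eq:BC}. For $r\neq0$, unequal multiplicities split the top eigenvalue. We shall bring the $k$ eigenvalues back together by changing the arguments of the entries of $S$.

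\paragraph{Changing the phases.} We use the standard identities (see~\cite{RBSC})
\begin{equation}\label{eq:design}
UU^*=kI,\qquad\sum_iP_iBP_i=\frac k{k+1}\bigl(B+(\tr B)I\bigr)\quad\text{for all }B\in\C^{k\times k}.
\end{equation}
For a traceless Hermitian matrix $Y$, define
\[
T:=U^*YU,\qquad L(Y):=\frac{a^3}{k^2}\bigl(T-S\circ S\circ\overline T\bigr).
\]
Then $L(Y)=\mathrm i\,S\circ\Psi$, where $\Psi:=\frac{2a^3}{k^2}\operatorname{Im}(\overline S\circ T)$ is real and antisymmetric. So $L(Y)$ is an infinitesimal change of the phases of $S$.

\begin{prop}\label{prop:L}
For every traceless Hermitian $Y$:
\begin{enumerate}[label=(\alph*)]
\item $UL(Y)U^*=akY$;
\item $\|L(Y)\|\leq3a\|Y\|$ and $\|L(Y)\|_\op\leq3a\|Y\|_\op$;
\item $\sum_iT_{ii}^2\leq\|Y\|^2$ and $\sum_{i,j}|T_{ij}|^4\leq4\|Y\|^4$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By \eqref{eq:design},
\[
\sum_iG_{ij}^2\overline{T_{ij}}\,u_i=\sum_iP_i(P_jY)P_iu_j=\frac{2k}{k+1}T_{jj}u_j .
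\]
Since $S\circ S=(k+1)G\circ G-kI$, it follows that
\[
U(S\circ S\circ\overline T)U^*=k\sum_jT_{jj}P_j=\frac{k^2}{k+1}Y .
\]
Together with $UTU^*=k^2Y$ and $a^2=k+1$, this gives (a).

(b) The norm of $T$ is $k$ times that of $Y$, for both norms. As $2a^2/k\leq3$, the Frobenius bound is immediate. Applying \eqref{eq:design} to $B=u_ju_i^*$ gives $(G\circ G)^2=\frac{2k}{k+1}G\circ G$, so the eigenvalues of $S\circ S$ are $\pm k$. By Schur's inequality \cite[Section~5.5]{HJ}, entrywise multiplication by a matrix $(y_i^*z_j)_{i,j}$ increases the operator norm by a factor of at most $\max_i\|y_i\|\max_j\|z_j\|$. Hence $\|S\circ S\circ\overline T\|_\op\leq k\|Y\|_\op$, and (b) follows.

(c) For Hermitian $B$, \eqref{eq:design} gives $\sum_i(u_i^*Bu_i)^2\leq\|B\|^2+(\tr B)^2$. The case $B=Y$ is the first claim. The cases $B=YP_iY$ and $B=Y^2$ give $\sum_{i,j}|T_{ij}|^4\leq2\sum_i(u_i^*Y^2u_i)^2\leq4\|Y\|^4$.
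\end{proof}

\paragraph{Choosing the multiplicities.} For real $y_1,\dots,y_N$, equiangularity gives
\begin{equation}\label{eq:norm}
\Bigl\|\sum_iy_iP_i\Bigr\|^2=(1-\beta^2)\sum_iy_i^2+\beta^2\Bigl(\sum_iy_i\Bigr)^2 .
\end{equation}

\begin{prop}\label{prop:mult}
There are $m_1,\dots,m_N\in\{q,q+1\}$ with sum $n$ for which the traceless matrix $Z:=\sum_i(m_i-\tau)P_i$ satisfies $\|Z\|\leq s$ and $\|Z\|_\op=O(k^{3/4})$.
\end{prop}
\begin{proof}
The first bound holds for every choice, by \eqref{eq:norm} and $\sum_i(m_i-\tau)^2=s^2$.

For the second, choose $m_i\in\{q,q+1\}$ independently with mean $\tau$, ignoring the sum for the moment. Only terms whose indices are equal in pairs contribute to $\E\tr Z^4$, so $\E\tr Z^4\leq3\sum_{i,j}|G_{ij}|^2=3k^3$. Also, $\sum_im_i$ has variance at most $k^2/4$. By Markov's inequality, some outcome has $\tr Z^4\leq12k^3$ and $|\sum_im_i-n|\leq k$. Now correct the sum by changing at most $k$ of the $m_i$. By \eqref{eq:norm}, this changes $Z$ by at most $\sqrt{2k}$ in norm.
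\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:const}]
We may assume that $r\neq0$. We may also assume that $n$ exceeds a large absolute constant, since the finitely many other pairs $(d,k)$ are absorbed by the implied constant. Thus
\[
\delta:=k^{-1/4}\tau^{-1}\leq n^{-1/8}
\]
is small. Take $m_i$ and $Z$ from Proposition~\ref{prop:mult}, and put
\[
W:=\diag(m_i),\qquad\Xi:=W-\tau I,\qquad X:=UW^{1/2},\qquad\mu_0:=ak\tau .
\]
Then $\tau/2\leq m_i\leq2\tau$, $\|\Xi\|=s$, $XX^*=k\tau I+Z$ and $\|X\|_\op^2\leq2k\tau$. Note also that $as\leq\mu_0$ and $\alpha n=\mu_0-(a-1)\tau$.

\emph{A family of matrices.} Consider pairs $(Y_1,\mu)$, where $Y_1$ is traceless Hermitian with $\|Y_1\|\leq\sqrt\delta\,s$, and $\mu_0/2\leq\mu\leq2\mu_0$. They form a compact convex set. For such a pair, let
\[
\Lambda:=\mu-(a-1)\tau,\qquad Y:=Y_1-\frac\Lambda{\mu_0}Z,\qquad C_{ij}:=S_{ij}\exp\Bigl(\frac{\mathrm i\,\tau\Psi_{ij}}{m_im_j}\Bigr),
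\]
where $T$ and $\Psi$ are formed from $Y$. Then $\|Y\|\leq3s$, and $C$ is Hermitian with unit diagonal and entries of modulus $1$. Expanding the exponential, we can write $H:=W^{1/2}CW^{1/2}$ as
\begin{equation}\label{eq:H}
H=aX^*X-(a-1)\tau I+R,\qquad R:=-(a-1)\Xi+\tau W^{-1/2}L(Y)W^{-1/2}+Q,
\end{equation}
where $|Q_{ij}|=O(\Psi_{ij}^2/\tau)=O\bigl(|T_{ij}|^2/(k\tau)\bigr)$. By Proposition~\ref{prop:L}(c), $\|Q\|=O\bigl(s^2/(k\tau)\bigr)=O(s/\tau)$.

Split $R=R_0+R_1$, where $R_1:=\tau W^{-1/2}L(Y_1)W^{-1/2}$. Propositions~\ref{prop:L}(b) and~\ref{prop:mult} give
\[
\|R_0\|=O(as),\qquad\|R_0\|_\op=O(ak^{3/4})=O(\delta\mu_0),\qquad\|R_1\|=O(\sqrt\delta\,as).
\]
Consequently,
\begin{equation}\label{eq:R}
\|R\|=O(as),\qquad\|R\|_\op\leq\mu/2,\qquad\|R^2\|=O(\delta\mu_0as).
\end{equation}

\emph{Restoring the multiplicity.} By Proposition~\ref{prop:L}(a),
\[
XRX^*=\mu_0Y-(a-1)\bigl(\tau Z+U\Xi^2U^*\bigr)+XQX^* .
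\]
Our choice of $Y$ makes the multiples of $Z$ cancel in the expansion
\begin{equation}\label{eq:expand}
X(I-R/\mu)^{-1}X^*=k\tau I+\frac{\mu_0}\mu Y_1+K,
\end{equation}
where $K$ is the Hermitian matrix
\[
K:=-\frac{a-1}\mu U\Xi^2U^*+\frac1\mu XQX^*+\frac1{\mu^2}XR^2(I-R/\mu)^{-1}X^* .
\]
By \eqref{eq:norm}, $\|U\Xi^2U^*\|\leq\sqrt k\,s$. With the bound on $Q$ and \eqref{eq:R}, this shows that each of the three terms of $K$ has norm $O(\delta s)$. Hence, for small $\delta$, the continuous map
\[
(Y_1,\mu)\longmapsto\Bigl(-\frac\mu{\mu_0}\Bigl(K-\frac{\tr K}kI\Bigr),\ \mu_0+\frac ak\tr K\Bigr)
\]
sends our set of pairs into itself. By Brouwer's theorem it has a fixed point, which we use from now on. It satisfies $\mu=(1+O(\delta))\mu_0$, and the right side of \eqref{eq:expand} equals $(\mu/a)I$.

In other words, $B:=\sqrt a\,X(\mu I-R)^{-1/2}$ satisfies $BB^*=I_k$. So
\[
\Lambda I-H=(\mu I-R)^{1/2}(I-B^*B)(\mu I-R)^{1/2}
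\]
is positive semidefinite with a kernel of dimension $k$. Lemma~\ref{lem:blowup} now yields
\[
1/\theta_\C(d,k)\geq\Lambda-1=\alpha n-1-(\mu_0-\mu).
\]

\emph{Estimating the eigenvalue.} Let $H':=H+(a-1)\tau I=aX^*X+R$. Since $\tr H=n$ and $\|H\|^2=n^2$, we have $\|H'\|^2=n^2+(a^2-1)n\tau=k\mu_0^2$. The spectrum of $H'$ lies in $[-\mu/2,\mu]$, and $\mu$ has multiplicity $k$. So the squared Frobenius distance from $H'$ to the matrices of rank at most $k$ is $V:=k(\mu_0^2-\mu^2)$. As $k\mu_0=an$,
\begin{equation}\label{eq:V}
\mu_0-\mu=\bigl(1+O(\delta)\bigr)\frac V{2an}.
\end{equation}
Comparing $H'$ with $aX^*X$ gives $V\leq\|R\|^2=O(a^2s^2)$. Thus $\mu_0-\mu=O(\Delta)$, which is the first assertion.

Finally, let $k,\tau\to\infty$. Then $m_i=(1+o(1))\tau$ and $\|Y\|\leq(1+o(1))s$. This time compare $H'$ with $X^*\bigl(aI+\frac{a^3}{k^2\tau}Y\bigr)X$, which also has rank at most $k$. By \eqref{eq:H},
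\[
\sqrt V\leq\Bigl\|(a-1)\Xi+\frac{a^3}{k^2}S\circ S\circ\overline T\Bigr\|+o(as).
\]
Each of the two matrices on the right has norm at most $(1+o(1))as$. The first is diagonal, while the diagonal of the second has norm $o(as)$ by Proposition~\ref{prop:L}(c). Therefore $V\leq(2+o(1))a^2s^2$, and \eqref{eq:V} gives $\mu_0-\mu\leq(1+o(1))\Delta$.
\end{proof}

Theorem~\ref{thm:order} follows from Theorems~\ref{thm:lower} and~\ref{thm:const}.

\section{The optimal constant}\label{sec:sharp}

For large $k$ and $\tau$, the remainders in Theorems~\ref{thm:lower} and~\ref{thm:const} differ by a factor of $2+o(1)$. We recover this factor by choosing $Y$ in \eqref{eq:dual} according to the imbalance among the $\sigma_i$. Since $s/\tau\leq k^3/n$, Theorem~\ref{thm:sharp} follows from Theorem~\ref{thm:const} and the next result, the case $r=0$ being \eqref{eq:BC}.

\begin{theorem}\label{thm:second}
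If $k\to\infty$, $r\neq0$ and $s/\tau\to0$, then $1/\off_\C(d,k)\leq\alpha n-1-(1-o(1))\Delta$.
\end{theorem}

We return to the notation of Section~\ref{sec:lower}, with $x_1,\dots,x_n$ obtained from an optimal matrix $A$. Put $E:=2\beta n(\alpha n-\Lambda)$. We must show that $E\geq(2-o(1))s^2$, so we assume that $E\leq2s^2$. Note that $\tau\to\infty$.

\paragraph{Consequences of near equality.} Define
\[
\chi_{ij}:=(g_{ij}-\beta)^2-(1-\beta)^2F_{ij}^2,\qquad\xi_i:=\sigma_i-\tau,\qquad\vartheta:=\sum_i(t_i-1)^2=2\Bigl(n-\sum_it_i\Bigr).
\]
By \eqref{eq:z}, $\chi=(g-\beta)^2(1-z^2)\geq(1-\beta)(g-\beta)^2(1-F)$. Hence
\begin{equation}\label{eq:chi}
(g-\beta)^2(1-F)=O(\chi),\qquad F^2(1-F)=O(\chi).
\end{equation}
Combine \eqref{eq:dual} for $Y=0$ with \eqref{eq:main}, and repeat the derivation of \eqref{eq:rows} with the smaller kernel $(1-\beta)^2F^2$ in place of $\psi$. Since $\nu\geq n\vartheta/2$, we obtain
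\[
\sum_{i,j}t_it_j\chi_{ij}+(1-\beta)^2\sum_it_i^2\xi_i+\tfrac13\beta^2n\vartheta\leq E\leq 2s^2 .
\]
By \eqref{eq:FH} and Cauchy--Schwarz, $\sum_it_i^2\xi_i\geq(\sum_it_i)^2/N-n\tau\geq-\tau\vartheta$. As $\beta^2n\sim k\tau$, it follows that $\vartheta=O\bigl(s^2/(k\tau)\bigr)=o(1)$. In particular $t_i=1+o(1)$ uniformly in $i$, and
\begin{equation}\label{eq:stab}
\tau\vartheta=o(s^2),\qquad\sum_{i,j}\chi_{ij}=O(s^2),\qquad\sum_it_i^2\xi_i=O(s^2).
\end{equation}

Consider the operator $\cH:=\sum_iv_iv_i^{\mathsf T}-\tau\,\mathrm{Id}$ on the real space of Hermitian matrices. We have $\xi_i=\langle v_i,\cH v_i\rangle$ and $\|\cH\|^2=\sum_i\xi_i$. Moreover, $\|\xi\|^2\leq\sum_i\|\cH v_i\|^2\leq\|\cH\|^2(\tau+\|\cH\|)$. Thus
\[
\|\cH\|^2=\sum_it_i^2\xi_i+O\bigl(\sqrt\vartheta\,\|\xi\|\bigr)\leq O(s^2)+o(s)\|\cH\|+o\bigl(\|\cH\|^{3/2}\bigr),
\]
and so $\|\cH\|=O(s)=o(\tau)$. Therefore $\sigma_i=(1+o(1))\tau$ uniformly in $i$, and
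\begin{equation}\label{eq:bessel}
\sum_i(\tr P_iB)^2\leq2\tau\|B\|^2\qquad\text{for all traceless Hermitian }B.
\end{equation}

\paragraph{The test matrix.}

\begin{lemma}\label{lem:Z}
The matrix $Z:=\sum_i\xi_i(P_i-I/k)$ satisfies $\|Z\|\geq(1-o(1))\tau s$.
\end{lemma}
\begin{proof}
We have $\xi_i^2=(\sigma_i-q)(\sigma_i-q-1)+(1-2f)\xi_i+f(1-f)$. By \eqref{eq:frac} for the function $y(1-y)$, the first term is at least $-\sum_jF_{ij}^2(1-F_{ij}^2)$. Summing over $i$, and using \eqref{eq:chi}, \eqref{eq:stab} and $\sum_i\xi_i=O(s^2)$, we get
\[
\|\xi\|^2\geq nf(1-f)-O(s^2)=(1-o(1))\tau s^2 .
\]
Next, $g_{ij}^2-1/k=(1-\beta^2)(F_{ij}-1/N)$, so
\[
\frac{\|Z\|^2}{1-\beta^2}=\sum_i\sigma_i\xi_i^2-\frac12\sum_{i,j}F_{ij}^2(\xi_i-\xi_j)^2+\sum_{i,j}F_{ij}(1-F_{ij})\xi_i\xi_j-\frac1N\Bigl(\sum_i\xi_i\Bigr)^2 .
\]
The first term is $(1+o(1))\tau\|\xi\|^2$. The second is $O(s^4)$, because
\[
(\xi_i-\xi_j)^2\leq\|\cH\|^2\|v_iv_i^{\mathsf T}-v_jv_j^{\mathsf T}\|^2=2\|\cH\|^2(1-F_{ij}^2).
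\]
The third is $O(s)\|\xi\|^2$ by Cauchy--Schwarz, and the fourth is $O(s^4)$. Since $s=o(\tau)$, the lemma follows.
\end{proof}

We set
\[
Y:=-\frac s{k\tau}\cdot\frac Z{\|Z\|},\qquad G_{ij}:=u_i^*u_j,\qquad w_{ij}:=u_i^*Yu_j,\qquad p_{ij}:=\operatorname{Re}(\overline{G_{ij}}w_{ij})=\operatorname{Re}\tr(P_iP_jY).
\]
Thus $Y$ is traceless, and $\epsilon:=k\|Y\|=s/\tau$ tends to $0$.

\begin{lemma}\label{lem:sums}
With all sums taken over $i$ and $j$:
\begin{enumerate}[label=(\alph*)]
\item $\sum t_it_j|w_{ij}|^2\leq(1+o(1))s^2$ and $\sum t_it_jp_{ij}=o(s^2)$;
\item $k\sum t_it_jF_{ij}p_{ij}=o(s^2)$;
\item $k\sum t_it_jF_{ij}^2p_{ij}\leq-(1-o(1))s^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $M:=\sum_it_iP_i=\frac nkI+\sum_it_i(1-t_i)P_i$. By \eqref{eq:bessel}, the traceless part of $M$ has norm $O(\sqrt{\tau\vartheta})=o(s)$. Its scalar part is $(1+o(1))k\tau I$. Hence
\begin{equation}\label{eq:M}
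\tr(MYMY)\leq(1+o(1))s^2,\qquad\tr(M^2Y)=o(s^2),\qquad k\tau\tr(MY)=o(s^2).
\end{equation}
The first two traces are the sums in (a).

(b) Since $kF_{ij}=(k+1)g_{ij}^2-1$, by (a) it suffices to show that $k\sum t_it_jg_{ij}^2p_{ij}=o(s^2)$. For Hermitian $B$, put
\[
\cM(B):=\sum_it_i\tr(P_iB)P_i,\qquad\cR(B):=\cM(B)-\tau'B,\qquad\text{where }\tau':=(1-\beta^2)\tau .
\]
Let $B_0=I/\sqrt k,B_1,\dots,B_{N-1}$ be an orthonormal basis of the Hermitian matrices. Then $\sum_lB_l^2=kI$ and $\sum_lB_l\cM(B_l)=\sum_l\cM(B_l)B_l=M$. Therefore
\[
\sum_{i,j}t_it_jg_{ij}^2P_iP_j=\sum_l\cM(B_l)^2=\frac{(M-\tau'I)^2}k+\sum_{l\geq1}\cR(B_l)^2+2\tau'M-k\tau'^2I .
\]
Multiply by $kY$ and take the trace. By \eqref{eq:M}, the result has absolute value at most $o(s^2)+\epsilon\sum_{l\geq1}\|\cR(B_l)\|^2$. So it is enough to show that the last sum is $O(s^2)$.

For $l,m\geq1$, the number $\langle\cR(B_l),B_m\rangle$ is $1-\beta^2$ times the corresponding entry of the operator $\cH+\sum_i(t_i-1)v_iv_i^{\mathsf T}$. This operator has norm $O(s)$, because
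\[
\sum_{i,j}(t_i-1)(t_j-1)F_{ij}^2\leq\vartheta\max_i\sigma_i=o(s^2).
\]
The remaining entries are $\langle\cR(B_l),B_0\rangle=\tr(MB_l)/\sqrt k$, and their squares sum to $o(s^2)$.

(c) Let $y_i:=\tr(P_iY)$. Then $2p_{ij}=y_i+y_j-\tr\bigl((P_i-P_j)^2Y\bigr)$, and the last trace is at most $2(1-F_{ij})\|Y\|$ in absolute value. By \eqref{eq:chi} and \eqref{eq:stab},
\[
k\sum_{i,j}t_it_jF_{ij}^2p_{ij}=k\sum_iy_it_i\sum_jt_jF_{ij}^2+o(s^2).
\]
Now
\[
t_i\sum_jt_jF_{ij}^2=\xi_i+\tau t_i^2+\Bigl[t_i\sum_jF_{ij}^2(t_j-1)+(t_i-1)\sigma_i+\tau(1-t_i^2)\Bigr].
\]
The symmetric nonnegative matrix $F\circ F$ has row sums $O(\tau)$, so the brackets form a vector of norm $O(\tau\sqrt\vartheta)$. By \eqref{eq:bessel}, $k\|y\|=O(s/\sqrt\tau)$, so the brackets contribute $O(s\sqrt{\tau\vartheta})=o(s^2)$. Isotropy gives $\sum_it_i^2y_i=0$. What remains is $k\sum_i\xi_iy_i=k\tr(ZY)=-s\|Z\|/\tau$, and Lemma~\ref{lem:Z} finishes the proof.
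\end{proof}

\paragraph{A pointwise inequality.} The next lemma takes the place of the bound $\psi\leq(g-\beta)^2$.

\begin{lemma}\label{lem:point}
Uniformly over all pairs,
\[
\bigl(|G+w|-\beta\bigr)^2\geq\psi+2kF(1-F)p+2(1-\beta)F^2p-o\bigl(\chi+|w|^2\bigr).
\]
\end{lemma}
\begin{proof}
Put $e:=g-\beta$ and $\eta:=|G+w|-g$, so that the left side is $(e+\eta)^2$. We have $|\eta|\leq|w|\leq\epsilon/k$ and $2p=2g\eta+\eta^2-|w|^2$. Hence $g\eta-|w|^2\leq p\leq g\eta$. Also, $kF=e(g+\beta)/\beta^2$.

\emph{Case 1.} $|e|\leq\sqrt\epsilon\,\beta$. Here $g=(1+o(1))\beta$, $kF=o(1)$ and $F=o(|e|)$. So $\psi$ and $F^2p$ are $o(e^2)$, and
\[
2kF(1-F)p=4e\eta+o(e^2+|w|^2).
\]
The claim follows because $(e+\eta)^2\geq4e\eta$, and $e^2=O(\chi)$ by \eqref{eq:chi}.

\emph{Case 2.} $|e|>\sqrt\epsilon\,\beta$. Here $g\leq2|e|/\sqrt\epsilon$, $|\eta|\leq\sqrt\epsilon\,|e|$ and $F=O(|e|)$. Since $|p|\leq g|w|$,
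\[
|kF(1-F)p|\leq\epsilon g|F|(1-F)=O\bigl(\sqrt\epsilon\,e^2(1-F)\bigr)=o(\chi).
\]
By Proposition~\ref{prop:psi}, \eqref{eq:z} and $p\leq g\eta$,
\[
(e+\eta)^2-\psi-2(1-\beta)F^2p\geq2e\eta(1-zgF).
\]
As $0\leq 1-z\leq1-g\leq1-F$, we have $0\leq1-zgF\leq3(1-F)$. So the right side is again $O\bigl(\sqrt\epsilon\,e^2(1-F)\bigr)=o(\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
We estimate
\[
J:=\sum_{i,j}t_it_j\bigl(|G_{ij}+w_{ij}|-\beta\bigr)^2+D-(1-\beta)^2n\tau
\]
in two ways. Expanding the square and using \eqref{eq:dual}, \eqref{eq:main} and Lemma~\ref{lem:sums}(a),
\[
J\leq E+\sum_{i,j}t_it_j\bigl(2p_{ij}+|w_{ij}|^2\bigr)\leq E+(1+o(1))s^2 .
\]
For a lower bound, apply Lemma~\ref{lem:point}. By Lemma~\ref{lem:turan}, the terms $\psi$ together with $D-(1-\beta)^2n\tau$ contribute at least $(1-o(1))s^2$. The terms containing $p$ equal $2kFp-2(k-1+\beta)F^2p$, and contribute at least $(2-o(1))s^2$ by Lemma~\ref{lem:sums}(b) and~(c). The error terms total $o(s^2)$, by \eqref{eq:stab} and Lemma~\ref{lem:sums}(a). Hence $J\geq(3-o(1))s^2$.

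It follows that $E\geq(2-o(1))s^2$, and so $\alpha n-\Lambda=E/(2\beta n)\geq(1-o(1))\Delta$.
\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}[leftmargin=*]
\item We have not determined the constant in the whole range. If $k\to\infty$, $n/k^2\to\infty$ and $\C^k$ contains a SIC, then Theorems~\ref{thm:lower} and~\ref{thm:const} give
\[
\bigl(\tfrac12-o(1)\bigr)\Delta\leq\alpha n-1-\frac1{\theta_\C(d,k)}\leq\bigl(1+o(1)\bigr)\Delta .
\]
The upper estimate is sharp once $n/k^3\to\infty$. Is $n/k^{5/2}\to\infty$ enough?

\item Below $k^{5/2}$, the constant is tied to an existence question. Suppose that $\C^k$ contains two equiangular tight frames of sizes $N_1,N_2=\Theta(k^2)$ with $N_1+N_2=k^2+1$, and that all inner products between the two frames have modulus $k^{-1/2}$. Apply the construction of Lemma~\ref{lem:blowup} to the phases of their joint Gram matrix, with multiplicities $q$ and $q+1$. Put $n_1=qN_1$, $n_2=(q+1)N_2$ and $\varphi(y)=y+\sqrt{(1-y)(1/k-y)}$, so that $\alpha=\varphi(1/N)$. The top eigenvalue has multiplicity $k$, and equals that of
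\[
\begin{pmatrix}n_1\varphi(1/N_1)&\sqrt{n_1n_2}\,\varphi(0)\\ \sqrt{n_1n_2}\,\varphi(0)&n_2\varphi(1/N_2)\end{pmatrix}.
\]
Testing against $(\sqrt{n_1},\sqrt{n_2})$ and expanding $\varphi$ at $0$ gives $1/\theta_\C(d,k)\geq\alpha n-1-(\frac12+o(1))\Delta$ whenever $n=n_1+n_2=o(k^{5/2})$. The constant in Theorem~\ref{thm:lower} would then be asymptotically optimal. We do not know whether such pairs of frames exist for large $k$.

\item The construction of Section~\ref{sec:upper} varies phases continuously, and so has no real analogue. We make no claim that Theorem~\ref{thm:lower} is sharp over $\R$. For $k\in\{3,7,23\}$ and a fixed $r\neq0$, how does $\alpha n-1-1/\theta_\R(d,k)$ behave as $d\to\infty$?
\end{itemize}

\end{document}
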